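\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cc}{\mathbf{c}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[The exact abundance of counter-examples]{Sister Beiter, Dedekind and Kloosterman: The Exact Abundance of Counter-examples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2000]{Primary 11T22, Secondary 11L05, 11F20}
\thanks{Key Words and Phrases: Cyclotomic coefficients, Sister Beiter conjecture, Dedekind sums, Kloosterman sums}

\begin{abstract}
For an odd prime $p$, let $\delta_p$ be the density of the primes $q$ for which some $\Phi_{pqr}(x)$, with $r>q$ prime, violates Sister Beiter's bound $(p+1)/2$. Cobeli, Gallot, Moree and Zaharescu proved that $\liminf\delta_p\ge 1/16$, and Moree and Ro\c su raised this to $7/48$. We show that $\delta_p$ converges to an explicit constant, approximately $0.675$. We also give a simple criterion that decides, for all but $o(p)$ residue classes of $q$ modulo $p$, whether the class produces counter-examples.
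\end{abstract}
\maketitle

\section{Introduction}

Write $\Phi_n(x)=\sum_k a_n(k)x^k$ for the $n$-th cyclotomic polynomial and $A(n)=\max_k|a_n(k)|$ for its height. For odd primes $p<q$ put
$$M(p;q)=\max_{r>q}A(pqr),\qquad M(p)=\max_{q>p}M(p;q),$$
the maxima being over primes. Sister Beiter~\cite{Be} conjectured that $M(p)\le (p+1)/2$. Gallot and Moree~\cite{GM} disproved this for every $p\ge 11$. Their corrected conjecture $M(p)\le 2p/3$ is now a theorem, by work of Zhao and Zhang~\cite{ZZ} and Juran et al.~\cite{JM}.

Cobeli, Gallot, Moree and Zaharescu~\cite{CGMZ} asked how abundant the counter-examples are, as measured by
$$\delta_p=\lim_{x\to\infty}\frac{\#\{p<q\le x:\ M(p;q)>(p+1)/2\}}{\pi(x)}.$$
This limit exists, since Duda~\cite{Du} later showed that $M(p;q)$ depends only on $q$ modulo $p$ once $q$ is large. By means of Kloosterman sums it is proved in~\cite[Theorems 2 and 4]{CGMZ} that the construction of~\cite{GM} covers asymptotically $p/16$ classes, so that $\liminf\delta_p\ge 1/16$. With a further construction, Moree and Ro\c su~\cite{MR} reached $7/48$, which appears to be the best bound in the literature. We determine the limit. Throughout, $\ell$ and $\ell'$ denote primes congruent to $3$ modulo $4$.

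\begin{theorem}\label{density}
As $p$ tends to infinity, $\delta_p$ tends to
$$\delta=\frac{35}{54}+\frac23\sum_{\ell\ge 7}\frac1{\ell^3}\bigg((\ell-1)\prod_{7\le \ell'<\ell}\Big(1-\frac2{\ell'}\Big)+4\prod_{7\le \ell'<\ell}\Big(1-\frac4{\ell'}\Big)\bigg)\approx 0.675 .$$
\end{theorem}

Thus, for large $p$, Beiter's bound fails for more than two thirds of the primes $q$. The classes responsible can be described. Let $\|\cdot\|$ be the distance to the nearest integer, and let a bar denote a modular inverse. For $1\le s<p/2$ put
$$\rho=s/p,\qquad \alpha=\|\overline s/p\|.$$
Let $\C(p)$ be the set of those $s$ that satisfy at least one of the following conditions:
\begin{itemize}
\item[(i)] $\alpha+\rho>\frac12$;
\item[(ii)] $\alpha>\frac12-\frac1\ell$ for some $\ell$ dividing $(p^2-4s^2)(p^2-16s^2)$;
\item[(iii)] $\frac14-\frac1{4\ell}<\alpha<\frac14+\frac3{4\ell}$ for some $\ell$ dividing $p^2-4s^2$.
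\end{itemize}

\begin{theorem}\label{criterion}
For all but $o(p)$ of the integers $1\le s<p/2$ the following holds.\\
{\rm 1)} If $s\in\C(p)$, then $M(p;q)>(p+1)/2$ for all large primes $q\equiv\pm s\pmod p$.\\
{\rm 2)} If $s\notin\C(p)$, then $M(p;q)\le (p+1)/2$ for all primes $q>p$ with $q\equiv\pm s\pmod p$.
\end{theorem}

Condition (i) comes from taking $qr\equiv\pm1\pmod p$, in the spirit of~\cite{GM,MR}. Conditions (ii) and (iii) come from $qr\equiv\pm\ell\pmod p$. Gallot's numerical example $A(19\cdot53\cdot859)=12$, recorded in~\cite{GMW}, is of this kind with $\ell=3$. Most of the work lies in showing that there is essentially nothing else.

We write a coefficient as the sum of a step function along a progression on a torus. Such a progression either spreads along a circle subgroup, or follows the translates of a line segment by a finite subgroup. Dedekind sums eliminate all finite subgroups outside three families, and these are studied directly. The proof uses compactness and gives no rate of convergence. It does not settle the individual values of $\delta_p$ conjectured in~\cite{CGMZ}, and it does not sharpen the lower bound for $M(p)$ given there.

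\section{Cyclotomic coefficients as sums along progressions}

For $0\le t<1$ consider the plane $x+y+z=t$, with coordinates $(x,y)$, and its quotient torus modulo $\ZZ^2$. Put
$$\tau=1+\fl x+\fl y+\fl z\in\{-1,0,1\},\qquad \chi=[\tau=1],$$
where $[\,\cdot\,]$ is $1$ or $0$ according as the condition holds or not. So $\chi$ is the indicator of the triangle $\{x\}+\{y\}\le t$. Given real $\alpha,\beta$ and a function $g$, write
$$g_{ij}=g(x-i\alpha-j\beta,\ y+i\alpha,\ z+j\beta),\qquad \Delta g=g_{00}-g_{10}-g_{01}+g_{11},$$
and put $F=\Delta\chi$. A \emph{progression} is a sequence $P_m=P_0+m\Theta$, $0\le m<p$, where $\Theta=(h/p,\theta)$ with $p\nmid h$ and $\theta$ irrational, which avoids the discontinuities of all $\tau_{ij}$.

\begin{lemma}\label{dict}
Let $M_s(p)$ be the maximum of $|\sum_m F(P_m)|$ over all $t$ and all progressions, where $\alpha=\|\overline s/p\|$ and $\beta=\|hs/p\|$. If $q\equiv\pm s\pmod p$, then $M(p;q)\le M_s(p)$, with equality for large $q$.
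\end{lemma}

\begin{proof}
Kaplan's lemma~\cite{Ka} states that $a_{pqr}(k)=\sum_{m=0}^{p-1}(b_{f(m)}-b_{f(m+q)})$. Here $b_i=a_{pq}(i)[ri\le k]$, and $f(m)\in[0,pq)$ is the residue of $\overline r(k-m)$ modulo $pq$. For $0\le i<pq$ put $x=\{i\overline q/p\}$, $y=\{i\overline p/q\}$, and take for the moment $\alpha=\{\overline q/p\}$. By the formula for binary coefficients~\cite{LL}, $a_{pq}(i)$ is $1$ if $x<\alpha$ and $y<1-\alpha$, is $-1$ if both inequalities fail, and is $0$ otherwise. In the first two cases $i/pq$ equals $x+y$ and $x+y-1$ respectively. Hence $b_i=\chi_{00}-\chi_{10}$ with $t=k/pqr$, and so
$$a_{pqr}(k)=\sum_{k-p<n\le k}F\big(n\,\overline{qr}/p,\ n\,\overline{pr}/q\big),\qquad \beta=\overline r/p .$$
Changing the sign of $\alpha$ or $\beta$ only translates $F$ and changes its sign. A slight increase of $x,y,z$, followed by a slight change of $\theta$, alters no integer part. This proves the inequality.

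Conversely, take a progression with non-zero sum. Lowering $x$ and $t$ by the same amount, we may assume $px\in\ZZ$. The sum is stable under small changes of $y,\theta,t$. For large $q$, Dirichlet's theorem gives a prime $r>q$ with $\overline{qr}\equiv h\pmod p$ and $\overline{pr}/q$ close to $\theta$. The class of $k$ modulo $pq$ then lets us approximate the initial point, with $x$ exact, and the size of $k$ lets us approximate $t$.
\end{proof}

From now on $0<\alpha,\beta<1/2$. There are two symmetries. First, we may interchange $(y,\alpha)$ and $(z,\beta)$. Secondly, $\chi-[\tau=-1]=\tau$, and $\Delta\tau$ is a function of $x$ with mean zero. So the reflection $(x,y,z)\mapsto(1+\alpha+\beta-x,-\alpha-y,-\beta-z)$, which replaces $t$ by $1-t$, preserves the sums and means of $F$ that we consider. We may therefore assume $t\le 1/2$ whenever convenient.

Put $\eta=\frac12-\max(\alpha,\beta)$ and $\kappa=1-\alpha-\beta$. The points $\min(\alpha,\beta)$, $\max(\alpha,\beta)$, $\alpha+\beta$ cut the range $[0,1)$ of $\{x\}$ into consecutive zones $E_1,E_2,E_3,E_4$. Let
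$$V=\fl{y+\alpha}-\fl y,\qquad W=\fl{z+\beta}-\fl z.$$
The set $R$ where $V=W=1$ consists of copies of a parallelogram lying over $t<x\le t+\alpha+\beta$. The first assertion below underlies the bounds of Bachman~\cite{Ba} and Bzd{\c e}ga~\cite{Bz}.

\begin{lemma}\label{values}
We have $F\in\{0,1\}$ over $E_1\cup E_4$ and $F\in\{-1,0\}$ over $E_2\cup E_3$. Call a point \emph{good} if $F$ takes the larger value there, and \emph{bad} otherwise. The good points are:
\begin{itemize}
\item over $E_1$, those with $\tau=1$, or with $\tau=0$ and $V=W=1$;
\item over $E_2$, those with $(V,W)\ne(1,0)$ if $\alpha<\beta$, and $(V,W)\ne(0,1)$ if $\beta<\alpha$;
\item over $E_3$, those with $\tau=-1$, or with $\tau=0$ and $V=W=0$;
\item over $E_4$, those with $V=W=1$.
\end{itemize}
Call a good point \emph{free} if it lies over $E_1\cup E_3$ and has $V=W=0$. A graph over $E_1\cup E_3\cup E_4$ without free points is bad on a set of $x$-measure at least $2\eta$.
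\end{lemma}

\begin{proof}
Say $\alpha\le\beta$. Over the four zones, $(\tau_{10},\tau_{01},\tau_{11})$ equals $(\tau+V,\tau+W,\tau+V+W)$ minus $(1,1,1)$, $(0,1,1)$, $(0,0,1)$, $(0,0,0)$ respectively. Since all $|\tau_{ij}|\le1$, the list follows. As $\{x\}+\{y\}+\{z\}=t+1-\tau$, the list shows that a good point which is neither free nor over $E_2$ has $x\in(t,t+\alpha+\beta]$ modulo $1$. Finally $1-|E_2|-\alpha-\beta=2\eta$.
\end{proof}

In particular $\sum F(P_m)>-p/2$, so only positive sums matter. We also record that
\begin{equation}\label{row}
F(x,y)=G(x,y)-G(x-\beta,y),\qquad G=\chi_{00}-\chi_{10}.
\end{equation}
Up to endpoints, $G(\cdot,y)$ is the indicator of an interval $[0,e)$ with $e\le\alpha$ if $V=0$, and minus the indicator of an interval $[\alpha,e)$ if $V=1$.

\section{Dedekind sums and the elimination of most subgroups}

Let $\mu$ be a probability measure on the torus for which $x$ is uniformly distributed and the discontinuities of the $\tau_{ij}$ have measure zero. Put $I=\int F\,d\mu$.

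\begin{lemma}\label{kernel}
Suppose $\mu$ is invariant under a group of order $d\ge2$ on which one of $x,y,z$ vanishes. If $d\ge3$, then $I\le1/3$. If $d=2$, then
$$I\le\max\big(\alpha,\ \beta,\ \tfrac12-\alpha,\ \tfrac12-\beta,\ \tfrac12(1-|\alpha-\beta|)\big).$$
\end{lemma}

\begin{proof}
Suppose $y$ vanishes; the case of $z$ is symmetric. By \eqref{row}, the sum of $F$ over a coset is at most $1$. For $d=2$, this sum is minus the total jump of $G(\cdot,y)$ in $(x,x+\frac12-\beta]$ modulo $\frac12$. It can be positive only if $x$ lies in $[0,\alpha)\cup[\alpha+\beta-\frac12,\alpha)$ modulo $\frac12$, whence $I\le\max(\alpha,\frac12-\beta)$.

Suppose $x$ vanishes. The coset mean of $\chi$ is $0$ if $\{x\}>t$, and otherwise lies in an interval of length $1/d$ determined by $x$. So $I\le 2t/d\le1/d$. For $d=2$, at most one point of a coset lies in $R$, so $I\le|E_1|+\kappa/2$.
\end{proof}

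\begin{lemma}\label{closed}
If $\mu$ is invariant under the circle whose direction is a permutation of $(1,1,-2)$, then $I\le\max(\alpha,\|2\alpha\|)$.
\end{lemma}

\begin{proof}
Let $\omega$ be the difference of the two coordinates with equal speed. The mean of $\chi$ on a coset is $\frac12\sum_j\max(0,t-|\omega+j|)$, which has Lipschitz constant $\frac12$ in $\omega$. Passing from $\chi_{0j}$ to $\chi_{1j}$ shifts $\omega$ by $\pm\alpha$ or $\pm2\alpha$.
\end{proof}

\begin{lemma}\label{dedekind}
Suppose $\mu$ is invariant under translation by $(e_1,e_2,e_3)/u$, where the $e_i$ have sum zero, are prime to $u$, and are distinct modulo $u$. Then $I\le0.497$.
\end{lemma}

\begin{proof}
Here $u$ is odd, and by inspection $u=7$ or $u\ge11$. Let $F'$ be the function $F$ formed with $ux,uy,\{ut\},u\alpha,u\beta$, so that $|F'|\le1$.

For $u=7$ we may take $(e_i)\equiv(1,2,4)$. Put $T=\fl{7x}+\fl{7y}+\fl{7z}\le3$. The coset sum of $\chi$ counts the $i,j\ge0$ with $i+j\le T$ and $j-2i$ in a given class modulo $7$. This is $0$ or $1$ if $T\le2$, and $1$ or $2$ if $T=3$. So the coset sum of $F$ is at most $2+|F'|$, and $I\le3/7$.

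In general put $\psi(x)=\{x\}-\frac12$. Since $\chi=\tau(\tau+1)/2$, the function $\chi$ differs from $\psi(x)\psi(y)+\psi(x)\psi(z)+\psi(y)\psi(z)$ by periodic functions of one coordinate. These contribute nothing to $I$. Let $b(i)=\psi((i+\frac12)/u)$, so that $\psi(x)=b(\fl{ux})+\psi(ux)/u$. The coset sum of $\psi(x)\psi(y)$ is then $S(k)+\psi(ux)\psi(uy)/u$ for some integer $k$, where
$$S(k)=\sum_{i\bmod u}b(i)\,b(gi+k),\qquad g\equiv e_2\overline{e_1}\not\equiv\pm1\pmod u.$$
Let $o(g,u)=\max S-\min S$. Treating the three products alike, we get
\begin{equation}\label{osc}
I\le \frac6u\max_{g\not\equiv\pm1}o(g,u)+\frac1{u^2}.
\end{equation}

The number $o(g,u)$ is unchanged if $g$ is replaced by $-g$ or $\overline g$. Also $S(k+1)-S(k)=-b(i)$, where $gi+k\equiv-1$. This gives $o(g,u)\le u/8$ for every modulus $u$. It also gives $o(2,11)=9/11$ and $o(3,11)=7/11$, so $I\le55/121$ for $u=11$.

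For $u\ge13$ and $2\le g<u/2$ we use a case of Rademacher's reciprocity law~\cite{Ra}. Define $\vartheta$ by $u\vartheta+g/2=k+\frac12$. Over a period, the jumps of $\psi(\xi)\psi(g\xi+\vartheta)\psi(u\xi+\frac12)$ cancel the integral of its derivative. This yields
$$S(k)+S^*=\frac u{2g}\big(\{\vartheta\}^2-\{\vartheta\}\big)+c,$$
where $c$ is independent of $k$, and $S^*$ is a sum like $S$ with $g$ and $u$ interchanged. Hence $o(g,u)\le \frac u{8g}+\frac g8\le\frac{u+4}{16}$, and \eqref{osc} completes the proof.
\end{proof}

\section{The mean value along a single segment}\label{single}

A \emph{segment} of length $v$ and slope $\sigma\ne0,-1$ is a graph $y=y_0+\sigma x$ over an interval of length $v$. All lengths are measured in $x$, and $\lambda=1/|1+\sigma|$ is the length over which $z$ changes by $1$. The first symmetry replaces $\sigma$ by $-1-\sigma$. In this section $v$ is a positive integer and $I$ is the mean of $F$ on a segment. The \emph{cost} of a portion of the segment is the length of its bad part. Thus the total cost is $v(\eta+\frac12-I)$.

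We need estimates with a uniform margin. Let $|\sigma|$ be bounded, and let $(\alpha,\beta)$ stay in a small neighbourhood of a \emph{generic} point, that is, one at which $1,\alpha,\beta$ are linearly independent over $\mathbb Q$. We write $B\prec C$ if $C-B$ has a positive lower bound, uniform in this neighbourhood, in $t$, and in the segment of given length. For instance $2\eta\prec\kappa$. Away from the slopes $0$ and $-1$ the mean $I$ is continuous in all parameters. On a compact range of such slopes, therefore, $I\prec\frac12$ follows from $I<\frac12$ at the generic point.

\begin{lemma}\label{one}
Let $v=1$. For suitable $t$ there is a segment with $I=\min(\alpha+\beta,\frac12+\eta)$. If $\alpha+\beta<\frac12$, then always $I\le\alpha+\beta$.
\end{lemma}

\begin{proof}
Take $t=\min(\alpha+\beta,\frac12+\eta)$ and $y=-\alpha(x-t)/(\alpha+\beta)$ for $0<x-\alpha-\beta<1$. Then $y,z\in(-1,0)$. Lemma~\ref{values} gives $F=1$ up to $x=t+\alpha+\beta$, and $F=0$ afterwards.

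Now let $\alpha+\beta<\frac12$ and $t\le\frac12$. Let $Q$ be the set over $E_1$ where $\tau=1$. Then $F\le1_R+1_Q$, and the segment has length at most $\min(\alpha,\beta)$ in $Q$. So we may assume that its part $R^+$ in $R$ where $F=1$ has length greater than $\max(\alpha,\beta)$.

{\bf (I)} $-1<\sigma<0$. By symmetry let $\alpha\le\beta$. If the segment meets two strips $V=1$, its length in them is at most $\alpha$. So it meets only one, and $|\sigma|\beta<\alpha$. Take a point of $Q$, normalized so that $\fl x=\fl y=\fl z=0$. At abscissa $x+\beta$ the line has $y\ge-\alpha$ and $z\ge-\beta$, and so $F=1_R-1$ there. If this later point always belongs to the segment, then $I$ is at most the length in $R$, which is at most $\alpha+\beta$. Otherwise some point of $Q$ is within $\beta$ of the end. An earlier point of $R$ would have $y\ge1-\alpha$ and $z\ge1-\beta$, hence $x<-1$, which is impossible. So $|R^+|\le\beta$, a contradiction.

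{\bf (II)} $\sigma>0$. Suppose $R^+$ meets $k$ strips $W=1$. These cut the line in intervals of length $\lambda\beta$, so $k\lambda>1$ and $k\ge2$. The set $R^+$ lies in at most two intervals of total length $\alpha+\beta$, which contain at least $k-2$ of the gaps between strips. So $(k-2)\lambda(1-\beta)<\min(\alpha,\beta)$. As $3\min(\alpha,\beta)+\beta<1$, we get $k=2$ and $\lambda>\frac12$. A gap now has length over $\frac14$, so neither interval contains one.

Thus $R^+$ lies in two parallelograms that differ by $(1,j,-1-j)$ with $j\ge0$. If $j\ge1$, then $|R^+|\le1-\lambda(2-\beta)<\beta$. So $j=0$ and $V=1$ between them. The segment then passes over $[\alpha,\alpha+\beta)$, where $F=1_R-1$, and $I\le2\lambda\beta-\beta+\min(\alpha,\beta)\le\alpha+\beta$.
\end{proof}

Call the integer translates of $E_4$ \emph{cores}, and the good points over them \emph{hits}.

\begin{lemma}\label{account}
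Let $v\in\{2,3\}$. Suppose that
\begin{itemize}
\item[(A)] the portion between two hits in consecutive cores always costs more than $2\eta$;
\item[(B)] the portion between two hits at distance exactly $2$, with no hit in the core between them, always costs more than $3\eta$.
\end{itemize}
Then the total cost exceeds $v\eta$. Uniform margins in {\rm (A)} and {\rm (B)} give a uniform margin here.
\end{lemma}

\begin{proof}
Suppose no two consecutive cores contain hits. Either (B) applies, or at most one of the $v$ points over each $x\in E_4$ is a hit, and the cost is at least $(v-1)\kappa$. If two consecutive cores contain hits, then (A) settles $v=2$. For $v=3$, the segment has length at least $\kappa$ over the cores adjacent to these two. So either (A) applies a second time, or there is a further cost $\kappa$.
\end{proof}

\begin{lemma}\label{quarter}
Let $v\in\{2,3\}$, $t\le\frac12$, $0<\gamma<1$, $0<\sigma\le2$ and $\sigma\ne1$. The integral $J$ of $\chi(x,y)-\chi(x-\gamma,y)$ over the segment is less than $v/4$.
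\end{lemma}

\begin{proof}
Let the segment lie over $[\xi,\xi+v]$, where $0\le\xi<1$. The triangle with right angle at $(i,j)$ is said to lie in column $i$ and row $j$, and to have intercept $c=y(i)-j$. It cuts from the line a chord of length $\lambda\phi(c)$, where
$$\phi(c)=\max\big(0,\ t-\max(c,-c/\sigma)\big),$$
ending at $x=i+\lambda(t-c)$. Suppose the segment meets triangles in columns $0$ and $v$, with intercepts $c_0$ and $c_v$. Modulo $1$ these two end pieces are disjoint, and lie between the start of the second chord and the end of the first. Their total length is therefore at most
\begin{equation}\label{ends}
\lambda\big(c_v-c_0+\phi(c_v)\big)<t .
\end{equation}

{\bf (I)} $\sigma<1$. As a triangle slides horizontally, the length of its intersection with the segment is unimodal. The added and subtracted triangles alternate along a row, so a row contributes at most its longest added piece. Choose this piece in each row that has one. The chosen pieces lie in distinct columns, and each has length at most $\lambda/2$.

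Since $\phi(c)\le\frac12-|c|$ on its support, two pieces in adjacent columns total at most $\lambda\sigma<\frac12$. Two pieces two columns apart total at most $\lambda\min(1,2\sigma)\le\frac23$. Two in columns $0$ and $v$ total less than $\frac12$. For $v=3$, three pieces include an adjacent pair, and total at most $\lambda(\sigma+\frac12)<\frac34$. This settles the case of at most $v$ pieces. If there are $v+1$, then $c_v<c_0$, and \eqref{ends} replaces the end pieces by the full chord in column $v$.

{\bf (II)} $\sigma=1+\epsilon>1$. Now $v/4=\lambda(v/2+v\epsilon/4)$. If the line meets two triangles of a column, their chords total less than $\lambda(t+\sigma t-1)\le\lambda\min(t,\epsilon/2)$. So each column contributes at most $\lambda t$. We may thus assume that in each column $0,\dots,v$ the line meets exactly one triangle, with intercept $c_i$, and that the segment meets it too. The end pieces have lengths at most $\lambda(t-\xi)$ and $\min(\xi,\lambda t)$, so $J\le\lambda t(v+1-\lambda)$. This suffices if $v\epsilon\ge\frac43$.

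Let $v\epsilon<\frac43$. By \eqref{ends} the added pieces total at most
$$\lambda\big(c_v-c_0+\phi(c_1)+\dots+\phi(c_v)\big).$$
Each $c_{i+1}-c_i$ equals $\epsilon$ or is at most $\epsilon-1$. If the latter occurs, then $c_v-c_0\le v\epsilon-1<v\epsilon/4$ and we are done. So let $c_i=c_0+i\epsilon$. The added pieces then total at most $\lambda(v\epsilon+vt-(v-1)\epsilon/\sigma)$.

Consider the subtracted triangles with intercepts $c'=c_0+\sigma\gamma$, in the first row, and $c''=c_v-\sigma(1-\gamma)$, in the last. If $c'<0$, or $c''>0$, or one of their chords is not wholly in the segment, then one of them cancels an end piece, and $J\le v\lambda t$. Otherwise they subtract at least
$$\lambda\Big(\frac{t-c'}\sigma+t+\frac{c''}\sigma\Big)=\lambda\Big(t+\frac{t+v\epsilon}\sigma-1\Big).$$
As $t\le\frac12$, we get $J/\lambda\le v/2+v\epsilon-(2v-\frac32)\epsilon/\sigma$. This suffices because $\sigma<\frac53$.
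\end{proof}

\begin{lemma}\label{long}
If $v\ge2$, then $I\prec\frac12$.
\end{lemma}

\begin{proof}
Cutting the segment, we may assume $v\in\{2,3\}$. By Lemma~\ref{one} we may assume $\eta\le\frac14$, and by symmetry $\sigma>-1$.

For $\frac16\le\sigma\le2$, write $F=(\chi_{00}-\chi_{01})+(\chi_{11}-\chi_{10})$ and use Lemma~\ref{quarter}, or Lemma~\ref{closed} if $\sigma=1$.

Let $\sigma>2$. The points with given $\{z\}$ are spaced $\lambda$ apart. By the symmetric form of \eqref{row}, for fixed $z$ the function $F$ is $1$ and $-1$ on two disjoint arcs of equal length. The ends of the segment cut at most one of these arcs, so the sum of $F$ over our points is at most $v+1$. Hence $vI\le\lambda(v+1)<v/2$.

For $-1<\sigma<\frac16$ we verify (A) and (B). Hits in consecutive cores lie, up to symmetry, in parallelograms differing by $(1,0,-1)$. Between them $(V,W)=(1,0)$ over a length $\lambda(1-\beta)$, with $\tau=0$ outside the cores. By Lemma~\ref{values} the cost is at least $\lambda(1-\beta)-\max(0,\alpha-\beta)\ge\frac5{14}+\eta$.

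In (B), the parallelograms cannot differ by twice an integer vector, as the midpoint would be a hit. So they differ by $(2,-1,-1)$, and $y,z$ decrease. At a hit $\tau_{00}=-1$ and $\tau_{11}=1$. Hence $\tau_{00}\le0$ over the copy of $E_1$ following the first hit, and $\tau_{11}\ge0$ over the copy of $E_3$ preceding the second. Neither contains a free point. Together with the adjoining parts of the two cores they cost at least $2\eta$, and the middle core costs $\kappa$.
\end{proof}

\section{The three remaining families of subgroups}\label{families}

Let $u=2n+1\ge3$, and let $D$ be one of the forms $y-z$, $x-y$, $x-z$. Let $\Lambda$ be the lattice of integer vectors with sum zero and $D\equiv0\pmod u$. It contains no permutation of $(1,-1,0)$. Its multiple $H=u^{-1}\Lambda$ is a subgroup of order $u$ of the torus. In this section $I$ is the mean of $F$ over the $H$-translates of a segment of length $v/u$.

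Magnify by putting $(X,Y,Z)=u(x,y,z)$, so that the segment has length $v$. Write
$$u\alpha=a+\alpha',\qquad u\beta=b+\beta',\qquad a,b\in\{0,\dots,n\},\qquad|\alpha'|,|\beta'|<\tfrac12 .$$
Define the cells $\cc_{ij}=(x_{ij},y_i,z_j)=(\fl{X-i\alpha'-j\beta'},\fl{Y+i\alpha'},\fl{Z+j\beta'})$. In this section put
$$\tau_{ij}=x_{ij}+y_i+z_j+1-n,\qquad D_{ij}=D\big(\cc_{ij}+i(-a,a,0)+j(-b,0,b)\big),$$
and let $|\cdot|_u$ be the distance to $u\ZZ$.

The sum of $\chi_{ij}$ over a coset of $H$ counts the triples of non-negative integers with sum $\tau_{ij}+n-1$ and $D\equiv D_{ij}$. Separating the two possible values of $D$, we find that it equals $\max(0,\tau_{ij},\lceil(\tau_{ij}+n-|D_{ij}|_u)/2\rceil)$. This is $(\tau_{ij}+N_{ij})/2$, where
\begin{equation}\label{N}
N_{ij}=\min\big\{N\equiv\tau_{ij}\ (\mathrm{mod}\ 2):\ N\ge|\tau_{ij}|,\ N\ge n-|D_{ij}|_u\big\}\le n+1 .
\end{equation}
Put $k_i=n+1-N_{ii}$ and $K=k_0+k_1+N_{10}+N_{01}$. Since $\Delta\tau$ has mean zero,
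\begin{equation}\label{K}
\frac1v\int K\,dX=1+u(1-2I).
\end{equation}

We now form $\eta$ and $\kappa$ with $|\alpha'|$ and $|\beta'|$. The points $0,\alpha',\beta',\alpha'+\beta'$ cut the $X$-circle into a \emph{core} of length $\kappa$, on which all $x_{ij}$ agree, two arcs of length $\min(|\alpha'|,|\beta'|)$ adjoining it, and a middle arc. Let $K_0$ be $0$, $1$, $2$ on these three kinds of arc. Then $K\equiv K_0\pmod 2$, and $K_0$ has mean $1-2\eta$. A \emph{hit} is a zero of $K$ over a core, and the \emph{cost} of a portion is $\frac12\int(K-K_0)$. By \eqref{K}, $I\prec\frac12$ if and only if the total cost is $\succ v\eta$. Without hits, $K$ has mean at least $1+2\eta$, and so $I\prec\frac12$.

\begin{lemma}\label{three}
Let $u\equiv3\pmod4$. Then $I\prec\frac12$ unless $v=1$ and
\begin{equation}\label{ab}
(a,b)=(n,n),\quad\big(\tfrac{n+1}2,n\big),\quad\big(n,\tfrac{n+1}2\big)
\end{equation}
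for $D=y-z$, $x-y$, $x-z$ respectively. In these cases $I=\frac12+\eta/u$ for some $t$ and some segment.
\end{lemma}

\begin{proof}
Here $n$ is odd. At a zero of $K$ we have $\tau_{10}=\tau_{01}=0$. The numbers $\tau_{00},\tau_{11}$ are even and within $1$ of these, so they vanish too. By \eqref{N}, $D_{00}\equiv D_{11}\equiv0$ and $|D_{10}|_u=|D_{01}|_u=n$. At a hit all $\cc_{ij}$ thus coincide, and these congruences give \eqref{ab}.

Assume \eqref{ab}, and measure cells from one that has $\tau_{00}=0$ and $D\equiv0$. Take a segment of length $1$ and slope $-\frac12$ on which all $y_i,z_j$ vanish, and let it start at a median of $0,\alpha',\beta',\alpha'+\beta'$. By \eqref{N}, $K=\sum|x_{ij}|$, which has mean $1-2\eta$. This proves the last assertion.

It remains to treat $v\in\{2,3\}$ and, by symmetry, $\sigma>-1$. We use the facts
\begin{equation}\label{facts}
N_{ij}\ge|\tau_{ij}|,\qquad k_i\equiv\tau_{ii}\ (\mathrm{mod}\ 2),\qquad k_i\ge2\ \text{ if $\tau_{ii}=0$ and $\cc_{ii}\notin\Lambda$}.
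\end{equation}
At a zero of $K$ over the middle arc, $\cc_{11}-\cc_{00}\in\Lambda$ would be a permutation of $(1,-1,0)$. Hence $K\ge K_0$, and Lemma~\ref{account} remains valid. The hits lie in the $\Lambda$-translates of a convex set on which $K=0$.

{\bf (I)} $-1<\sigma\le1$. No permutation of $(1,2,-3)$ lies in $\Lambda$. In (B) the cells cannot differ by twice an integer vector, since $u$ is odd and the midpoint would be a hit. So the cells differ by $(1,1,-2)$ in (A), with $\sigma>0$, and by $(2,-1,-1)$ in (B), with $\sigma<0$. Let the first hit have cell $0$.

In (A), let $X_{ij},Y_i$ be the abscissae at which $x_{ij},y_i$ jump. By \eqref{facts}, $k_0\ge|x_{00}-y_0|+[z_0=-1]$, so $\int k_0\ge|X_{00}-Y_0|+\lambda$. The two jumps of $z_1$ are $\lambda$ apart, so $\int|\tau_{01}|\ge\lambda-|X_{01}-Y_0|$. Therefore $\int(k_0+N_{01})\ge2\lambda-|\beta'|$, and likewise for $k_1+N_{10}$. The cost is at least $2\eta+2\lambda-1$, which gives (A) for $\sigma<1$. If $\sigma=1$ and such hits exist, then $K$ has period $1$, and every period costs at least $2\eta$.

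In (B), the same argument with the roles of the coordinates exchanged gives $\int K\ge4-2|\beta'|/(1+\sigma)$. Pairing $k_0$ with $N_{10}$ instead gives $\int K\ge4-2|\alpha'|/|\sigma|$. A convex combination yields $\int K\ge2+2\kappa$, so the cost is at least $\kappa+2\eta$.

{\bf (II)} $\sigma>1$. We show that $g=1-k_0-N_{01}$ has integral less than $v/2$. The same argument applies to $1-k_1-N_{10}$, and then \eqref{K} gives $I<\frac12$.

Put $\gamma=\{\beta'\}$. Call an interval of the line a \emph{column} if $x_{00}$ is constant on it and it has length $1$, and a \emph{level} if $z_0$ is constant on it and it has length $\lambda$. The first fraction $\gamma$ of a column or level is its early part, and the rest its late part. Call a point \emph{matched} if it is early in both its column and its level, or late in both. This says that $\tau_{00}=\tau_{01}$. By \eqref{facts}, $g\le0$ at unmatched points. At matched points $g\le1$, and $g\le-1$ unless $\cc_{00}\in\Lambda$. Cells of $\Lambda$ never occur in adjacent levels.

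Among the points with given $\{Z\}$, the matched ones in a column are consecutive, so they contribute at most $1$. Hence $\int g\le\lambda(v+1)$, which settles $\sigma>2$.

Let $\sigma\le2$. Then a column contains at most one cell of $\Lambda$. Let the segment lie over $[\xi,\xi+v]$. Reversing the direction and replacing $\gamma$ by $1-\gamma$ if necessary, we may assume $0\le\xi\le\gamma$. Column $i$ contributes $C_i\le\lambda<\frac12$, so we may assume $C_0,\dots,C_v>0$. Let the level containing the cell of $\Lambda$ in column $i$ start at $i+s_i$. Then $s_v\ge s_{v-1}+2\lambda-1$, and
$$C_0\le\gamma-\xi+\lambda(1-\gamma),\qquad C_v\le\xi-s_v .$$
Put $T=s_{v-1}+\lambda\gamma$. We claim that $C_{v-1}<\lambda+T-\gamma$. This gives $C_0+C_{v-1}+C_v<1$, as required.

Measure abscissae from $v-1$. The claim is clear if $T>\gamma$. If $T\le0$, it follows from $C_{v-1}\le s_{v-1}+\lambda-\gamma$. Otherwise each point of $[T,\min(\gamma,T+\lambda))$ is either an unmatched point of our level or a matched point of the next. So $C_{v-1}\le\lambda-\min(\gamma-T,\lambda)$, and in particular $T+\lambda>\gamma$. There are further points with $g\le-1$ just to the left of $T-\lambda$ if $T>\lambda$, and just to the right of $T+\lambda$ if $T\le\lambda$. This proves the claim.
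\end{proof}

\begin{lemma}\label{five}
Let $u\equiv1\pmod4$, $u\ge5$. Then $I\prec\frac12$ unless $v=1$ and $\alpha+|\beta'|>\frac12$.
\end{lemma}

\begin{proof}
Suppose $I>\frac12-\varepsilon$, with $\varepsilon$ small. There is a hit. At it $\tau_{10}=\tau_{01}=0$, while $\tau_{00},\tau_{11}$ are odd. So $y_1-y_0=z_1-z_0=e$, where $e=\pm1$ is the common sign of $\alpha'$ and $\beta'$, and the three possible values of the $\tau_{ij}$ are $-1,0,1$. After multiplication by $e$ and an integer translation, the magnified segment is as in Section~\ref{single}, with parameters $|\alpha'|,|\beta'|$. By parity,
$$K\ge(1-|\tau_{00}|)+(1-|\tau_{11}|)+|\tau_{10}|+|\tau_{01}|=K_0+2\,[\text{the point is bad}].$$
Lemmas~\ref{one} and~\ref{long} now give $v=1$ and $|\alpha'|+|\beta'|>\frac12$. As the cost is less than $2\eta$, the proof of Lemma~\ref{values} provides a free point with $K=1$.

At this free point $|D_{10}|_u=|D_{01}|_u=n$. Moreover $D_{00}\equiv0$ if it lies over $E_1$, and $D_{11}\equiv0$ if it lies over $E_3$. At the hit all four relations hold. Hence $|D|_u=n$ for each of the vectors
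$$(-a-e,a,0),\quad(-b-e,0,b),\quad(-a,a+e,0),\quad(-b,0,b+e),$$
and $D\equiv0$ for the sum of the last two. If $D=y-z$ or $x-z$, we get $a=n$ and $e=1$. Then $\beta'>\frac12-\alpha'=u(\frac12-\alpha)$, and we are done.

If $D=x-y$, we get $b=n$, $e=1$ and $a=n/2$. Then
$$\tfrac12-\alpha=\tfrac14+(\tfrac14-\alpha')/u<\tfrac14+(\beta'-\tfrac14)/u,$$
so we are done unless $\beta'<\frac14$. In that case the hits have total length at least $\kappa-\eta-u\varepsilon>\beta'$. Suppose they lie in $k$ parallelograms, so that $k\lambda>1$. These differ by vectors of $\Lambda$ whose first entry is $0$ or $\pm1$, and whose last entry is therefore at least $2$ in absolute value. If $k\ge2$, the hits have length at most $1-(k-1)\lambda(2-\beta')<\beta'$. So $k=1$, $\lambda>1$ and $-2<\sigma<0$.

Consequently $x_{ii}$ and $-y_i$ are non-decreasing, and $D_{ii}$ varies by at most $3<u$. If the free point lies over $E_1$, it thus has the same $x_{00},y_0$ as the hit, and precedes it. If it lies over $E_3$, it has the same $x_{11},y_1$ as the hit, and follows it. Since $Y$ decreases and $V=1$ at the hit, in both cases $V=1$ at the free point. This is a contradiction.
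\end{proof}

\section{Kloosterman sums and the density of counter-examples}

Give $\Omega=[0,\frac12]^2\times\prod_\ell\ZZ/\ell\ZZ$ its uniform probability measure. To $(p,s)$ attach the point $\omega(p,s)=(\alpha,\rho,(s\overline p\bmod\ell)_\ell)$, with entry $0$ if $\ell=p$.

\begin{lemma}\label{limit}
Let $(p,s)$ run through a sequence with $p\to\infty$, such that $\omega(p,s)$ converges to a point at which $1,\alpha,\rho$ are linearly independent over $\mathbb Q$. Then, for large $p$, we have $M_s(p)>(p+1)/2$ if and only if $s\in\C(p)$.
\end{lemma}

\begin{proof}
Only finitely many $\ell$ can occur in (ii) and (iii), so each of (i)--(iii) is eventually always true or always false.

We begin with two remarks. Suppose
\begin{equation}\label{major}
\Theta=\Theta_0\pm\frac v{up}(1,\sigma),
\end{equation}
where $\Theta_0$ has order $u$, and $u,v,\sigma$ are bounded. The progression then consists of equally spaced points on the $u$ translates, by multiples of $\Theta_0$, of a segment of length $v/u$. As $F$ has boundedly many jumps on them, $\sum F(P_m)=pI+O(1)$. Also $uh\equiv\pm v\pmod p$, so the limit points of $(\alpha,\beta)$ are generic.

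Secondly, let $v=1$ and $u=2n+1$. Choose $|j|\le n$ with $u\mid s+jp$. Then $u\beta=|j+\rho|$. Hence $|\beta'|=\rho$, and
\begin{equation}\label{divides}
b=n\iff u\mid p\pm2s,\qquad b=\tfrac{n+1}2\iff u\mid p\pm4s\qquad(n\text{ odd}).
\end{equation}

Let $s\in\C(p)$. Take $u=1$ in case (i), and $u=\ell$ otherwise. Lemma~\ref{one}, or Lemma~\ref{three} and \eqref{divides}, provide a segment with $v=1$ and $I\succ\frac12$. Take $h=\overline u$, and let $\Theta_0\in H$ have first coordinate $(uh-1)/(up)$, with $H$ trivial if $u=1$. After a slight perturbation, \eqref{major} gives a progression with sum exceeding $(p+1)/2$.

Conversely, suppose infinitely many terms admit a progression with sum exceeding $(p+1)/2$. Pass to a subsequence on which $t\le\frac12$ and $\beta$ converge, and on which the uniform measures on the progressions converge weakly to some $\mu$. We may also arrange that, for each $\mathbf k\in\ZZ^2$, the number $p\|\mathbf k\cdot\Theta\|$ is bounded or tends to infinity. The $\mathbf k$ of the first kind form a group $\Gamma$, outside which the Fourier coefficients of $\mu$ vanish.

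Suppose $\Gamma$ has rank $1$ and contains a non-zero multiple of the character $y$. Split the progression into boundedly many subprogressions, on each of which $V$ is constant and $y$ is nearly constant. On each one of length $\gg p$, $x$ is asymptotically equidistributed. By \eqref{row} the sum is $o(p)$, a contradiction. The same holds for $z$.

In all other cases of rank at most $1$, $\mu$ is invariant under a circle on which $y$ and $z$ are non-constant. So the discontinuities have measure zero, and $\int F\,d\mu\ge\frac12$. The primitive direction of the circle either has an entry equal to $0$ or of absolute value at least $3$, or it is a permutation of $\pm(1,1,-2)$. This contradicts Lemma~\ref{kernel} with $d\ge3$, or Lemma~\ref{closed}. Both remain valid for $\beta=0$ and $\beta=\frac12$.

So $\Gamma$ has rank $2$, and \eqref{major} holds on a subsequence, with $\Theta_0$ and $v\ge1$ fixed. Then $I\ge\frac12-o(1)$. By Lemma~\ref{kernel}, all three coordinates of $\Theta_0$ have order $u$, so $u$ is odd. By Lemma~\ref{dedekind} two of them coincide. Thus $u=1$, or we are in the situation of Section~\ref{families}. Lemmas~\ref{one}, \ref{long}, \ref{three} and~\ref{five} show that $v=1$, and that either (i) holds, or $u\equiv3\pmod4$ and \eqref{ab} holds. In the latter case \eqref{divides} gives (ii) or (iii) with $u$ in place of $\ell$. The same condition then holds for any prime factor $\ell\equiv3\pmod4$ of $u$.
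\end{proof}

It remains to deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{criterion}]
Fix a modulus $L$. Weil's bound~\cite{W} for Kloosterman sums and completion, as in~\cite[Lemma 3]{CGMZ}, show the following. The number of points $(s,\overline s)$ in a box $B\subset[0,p)^2$, with $s$ in a given class modulo $L$, is $\operatorname{Area}(B)/(Lp)+O(\sqrt p\log^2p)$. Hence the points $\omega(p,s)$ become equidistributed in $\Omega$.

By Lemma~\ref{limit}, almost every point of $\Omega$ has an open neighbourhood on which the equivalence of that lemma holds for all large $p$. Finitely many such neighbourhoods cover a set of measure arbitrarily close to $1$. Now apply Lemma~\ref{dict}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}]
By Theorem~\ref{criterion} and the prime number theorem for arithmetic progressions, $\delta_p=2\,\#\C(p)/p+o(1)$. By equidistribution, this tends to the measure of the corresponding subset of $\Omega$.

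Condition (i) has probability $\frac12$. On its complement $\alpha$ has density $4(\frac12-\alpha)$. We sort the remaining points by the least $\ell$ for which (ii) or (iii) holds. For $\ell=3$ the two conditions coincide, and contribute $\frac29\cdot\frac23=\frac4{27}$. For $\ell\ge7$ the intervals in (ii) are nested and lie above $\frac5{14}$, while those in (iii) are nested and lie below it. They have mass $2/\ell^2$ and $(\ell-1)/\ell^2$ respectively. The divisibility conditions have probability $4/\ell$ and $2/\ell$ respectively, and are independent for different $\ell$. Summing over $\ell$ gives $\delta$.
\end{proof}

\end{document}
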